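\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\def\eps{\varepsilon}
\def\FL#1{\left\lfloor{#1}\right\rfloor}

\begin{document}

\title{The minimum outdegree forcing disjoint cycles\\ of given lengths in tournaments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In 2020, Ma, West, and Yan completed the proof that minimum outdegree $(q-1)k-1$ forces $k$ disjoint $q$-cycles in a tournament, and they asked whether a smaller multiple of $qk$ suffices. We prove that the exact threshold is $\FL{qk/2}$ for all but finitely many pairs $(q,k)$ with $q\ge3$. More generally, for large $d$, every tournament with minimum outdegree at least $d$ contains every disjoint union of cycles having at most $2d+1$ vertices.
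\end{abstract}

\section{Introduction}

Throughout this paper, paths and cycles are directed, and \emph{disjoint} refers to vertices. A \emph{$q$-cycle} is a cycle with $q$ vertices, and a $3$-cycle is also called a \emph{triangle}. A \emph{tournament} is an orientation of a complete graph; it is \emph{regular} if all its outdegrees are equal.

Bermond and Thomassen~\cite{BT} conjectured that minimum outdegree $2k-1$ forces $k$ disjoint cycles in any digraph. Bang-Jensen, Bessy, and Thomass\'e~\cite{BBT} verified this for tournaments, and Bang-Jensen, Wang, and Wang~\cite{BWW} recently showed that $(2+o(1))k$ suffices in general.

In tournaments, the lengths can also be prescribed. For $q\ge3$ and $k\ge1$, let $f(q,k)$ be the least integer $d$ such that every tournament with minimum outdegree at least $d$ has $k$ disjoint $q$-cycles. Lichiardopol~\cite{Lich} conjectured the bound below. It was proved for $q=3$ in~\cite{BBT}, for $q=4$ by Zhu~\cite{Zhu}, and for $q\ge5$ by Ma, West, and Yan~\cite{MWY}.

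\begin{theorem}[\cite{BBT,MWY,Zhu}]\label{old}
If $q\ge3$ and $k\ge1$, then $f(q,k)\le(q-1)k-1$.
\end{theorem}

A regular tournament with outdegree $d$ has only $2d+1$ vertices, so $f(q,k)\ge\FL{qk/2}$. Ma, West, and Yan asked whether $f(q,k)\le(1-\eps)qk$ for some constant $\eps>0$ and all large $q$. To our knowledge, the lower bound was known to be asymptotically correct as $k\to\infty$ only for triangles.

\begin{theorem}[\cite{BBT}]
As $k\to\infty$, we have $f(3,k)=(3/2+o(1))k$.
\end{theorem}

We show that once the outdegree is large, the number of vertices in a regular tournament is the only obstruction, even when the lengths are allowed to differ.

\begin{theorem}\label{main}
There is a constant $d_0$ with the following property. If $d\ge d_0$ and $\ell_1,\dots,\ell_k$ are integers at least $3$ with $\sum\ell_i\le2d+1$, then every tournament with minimum outdegree at least $d$ contains disjoint cycles of lengths $\ell_1,\dots,\ell_k$.
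\end{theorem}

\begin{corollary}\label{cor}
If $q\ge3$ and $qk\ge2d_0$, then $f(q,k)=\FL{qk/2}$. For all $q\ge3$ and $k\ge1$, we have $f(q,k)\le\max\{\FL{qk/2},d_0\}$.
\end{corollary}

Thus the question in~\cite{MWY} has a positive answer with the optimal value $\eps=1/2$. The bound $2d+1$ in Theorem~\ref{main} is sharp for every $d$. Also, some lower bound on $d$ is needed. In the Paley tournament on seven vertices, which has outdegree $3$, the $14$ triangles are the in- and out-neighborhoods of the vertices, so no $4$-cycle is disjoint from a triangle (this exception is well known; see~\cite{Reid}). We do not determine $f(q,k)$ for the finitely many pairs with $qk<2d_0$.

The closest earlier results concern tournaments that are regular or nearly so. Cuckler and Yuster conjectured that a regular tournament whose order is divisible by $3$ can be partitioned into triangles. Keevash and Sudakov~\cite{KS} showed that a large nearly regular tournament contains disjoint cycles of any given lengths that leave a sufficiently large constant number of vertices unused. Li and Molla~\cite{LM} proved the Cuckler--Yuster Conjecture for large orders. Wang, Yan, and Zhang~\cite{WYZ} obtained spanning families with other lengths, including the case of Theorem~\ref{main} where the tournament is regular. Our proof uses the results of~\cite{KS} and~\cite{LM}. The new difficulty is that a bound on the outdegrees limits neither the order nor the indegrees.

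Cycles of distinct lengths have also been studied. Albrechtsen and Steiner~\cite{AS} proved that large minimum outdegree forces $k$ disjoint cycles of distinct lengths in any digraph. For tournaments, Bensmail, Harutyunyan, Le, Li, and Lichiardopol~\cite{BHLLL} showed that $(k^2+4k-3)/2$ suffices. Since $3+4+\dots+(k+2)=k(k+5)/2$, Theorem~\ref{main} gives the exact value.

\begin{corollary}
For large $k$, the least minimum outdegree forcing $k$ disjoint cycles of distinct lengths in a tournament is $\FL{k(k+5)/4}$.
\end{corollary}

\section{Outline of the Proof}

Let $V$ be the vertex set of a tournament $T$, and let $\delta^+(T)$ be its minimum outdegree. We follow the notation of~\cite{MWY}. Thus $T[X]$ is the subtournament on $X$, and $d^+(X,Y)$ counts the edges from $X$ to $Y$. An edge $uv$ makes $u$ a \emph{predecessor} of $v$ and $v$ a \emph{successor} of $u$. We say that $X$ \emph{dominates} $Y$ if all edges between them point to $Y$. For a function $w$ on $V$, let $w(X)=\sum_{v\in X}w(v)$.

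Every tournament has a spanning path and a \emph{terminal} strong component, which no edge leaves. A strong tournament has cycles of all lengths from $3$ to its order (Moon~\cite{Moon}); this is \emph{pancyclicity}. When $\delta^+(T)\ge d$, we always write $N=2d+1$. Summing outdegrees over a set $X$ gives
\begin{equation}\label{cut}
d^+(X,V-X)\ge d|X|-\binom{|X|}2=\frac{|X|(N-|X|)}2 .
\end{equation}
Hence the terminal component has at least $N$ vertices, and $T$ has cycles of all lengths from $3$ to $N$. Note also that in any tournament at most $2t+1$ vertices have outdegree at most $t$.

An \emph{instance} is a tournament $T$ with $\delta^+(T)=d$ and $|V|\le N^2$, together with a list of lengths, each at least $3$, whose sum is $N$. It is \emph{solvable} if $T$ has disjoint cycles of these lengths. A length $\ell$ is \emph{long} if $\ell\ge N^{1/4}$, and it is \emph{medium} if $4\le\ell<N^{1/4}$.

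To avoid a hierarchy of constants, we work with sequences in which $N\to\infty$ and suppress the index. Each $o(\cdot)$ term refers to the sequence and is uniform over the vertices, sets, and lengths under discussion. We assume that $N$ is large whenever needed. Logarithms are natural.

In a sequence of tournaments with $\delta^+(T)\ge d$, disjoint vertex sets $X$ and $G$ form a \emph{tight pair} if
\[
|X|\ge N/2-o(N),\qquad |X|+2|G|\le N+o(N),\qquad d^+(X,V-X-G)=o(N^2).
\]
A sequence of instances is \emph{extremal} if it has a tight pair $(X,G)$ such that either $|G|=o(N)$ or the medium lengths have sum $o(N)$.

The set $G$ is needed because of triangles. Let $X$ dominate $G$, let $G$ dominate $B$, and let $B$ dominate $X$. Here $T[X]$ is regular, $T[B]$ is transitive, $|X|,|B|\ge d$, and $|X|+2|G|=N$. The minimum outdegree is $d$. With weights $1,2,0$ on $X,G,B$, every triangle has weight at least $3$, so there are at most $N/3$ disjoint triangles. Thus Theorem~\ref{main} is sharp also for some tournaments that are far from regular.

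We will prove the following two statements.

\begin{theorem}\label{nonext}
If a sequence of instances has no extremal subsequence, then it contains a solvable instance.
\end{theorem}

\begin{theorem}\label{ext}
Every extremal sequence of instances contains a solvable instance.
\end{theorem}

\begin{lemma}
Theorems~\ref{nonext} and~\ref{ext} imply Theorem~\ref{main}.
\end{lemma}
\begin{proof}
Suppose that Theorem~\ref{main} has counterexamples with $d\to\infty$. By pancyclicity, each remains a counterexample when $\ell_1$ is increased to make the sum $N$. Replace $T$ with a minimal subtournament having minimum outdegree at least $d$. Now every vertex is a successor of a vertex with outdegree exactly $d$. There are at most $N$ vertices with outdegree $d$, so $|V|\le dN$. We have obtained a sequence of unsolvable instances, contradicting one of the two theorems.
\end{proof}

In Section~\ref{weights} we show that any weighting of the vertices admits a $q$-cycle of small weight, with room to spare unless there is a tight pair. In Section~\ref{secnon} we choose such cycles one at a time to prove Theorem~\ref{nonext}. In Section~\ref{secext} we use the edges leaving a tight pair to reduce Theorem~\ref{ext} to the nearly regular case.

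\section{Paths and Weights in Tournaments}\label{weights}

In this section, $T$ is any tournament with $\delta^+(T)\ge d$.

\begin{lemma}\label{ball}
Fix $x\in V$, and let $B_i$ be the set of vertices reachable from $x$ by paths with at most $i$ edges. Then $|B_2|\ge3N/4$ and $|B_3|\ge N$. Moreover, if $|B_2|<N$, then $|B_3|\ge N+(N-|B_2|)^2/N$.
\end{lemma}
\begin{proof}
We have $|B_1|\ge d+1$, and \eqref{cut} yields $|B_2-B_1|\ge(N-|B_1|)/2$. Thus $|B_2|\ge3N/4$. Let $b=|B_2|$; we may assume $b<N$. All edges leaving $B_2$ go from $B_2-B_1$ to $B_3-B_2$. By \eqref{cut}, we have $(b-d-1)|B_3-B_2|\ge b(N-b)/2>0$. Hence
\[
|B_3-B_2|\ge(N-b)\frac{b}{2b-N-1}\ge(N-b)\Big(1+\frac{N-b}N\Big).\qedhere
\]
\end{proof}

\begin{lemma}\label{pair}
If $(X,G)$ is a tight pair, then $|X|+2|G|=N+o(N)$ and $d^+(G,X)=o(N^2)$. Also, all but $o(N)$ vertices $v\in X$ satisfy $d^+(v,X)=|X|/2+o(N)$.
\end{lemma}
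\begin{proof}
Summing outdegrees over $X$ gives $d|X|\le|X|^2/2+|X||G|-d^+(G,X)+o(N^2)$. With the definition of a tight pair, this implies the first two claims. For $v\in X$,
\[
d^+(v,X)-|X|/2\ge-o(N)-d^+(v,V-X-G).
\]
Thus the negative parts of the numbers $d^+(v,X)-|X|/2$ have sum $o(N^2)$. The sum of all these numbers is negative, so their positive parts also have sum $o(N^2)$. The last claim follows by Markov's inequality.
\end{proof}

A \emph{$q$-cover} is a nonnegative function $w$ on $V$ giving weight at least $q$ to every $q$-cycle. As in~\cite{BBT,MWY}, the next two proofs start from the last vertex on a path spanning a subtournament with no $q$-cycle.

\begin{lemma}\label{cover}
Let $w$ be a $q$-cover of $T$, where $q\ge4$.

(a) $w(V)\ge N-q+1$.

(b) If $q=o(N)$, $\max w\le2.1$, and $w(V)\le N+o(N)$ along a sequence, then some subsequence has a tight pair $(X,G)$ with $|G|=o(N)$.
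\end{lemma}
\begin{proof}
For $0<\theta<1$, partition $V$ into
\[
L_\theta=\{v\colon w(v)\le1-\theta\},\quad M_\theta=\{v\colon |w(v)-1|<\theta\},\quad G_\theta=\{v\colon w(v)\ge1+\theta\},
\]
and let $F(\theta)=|M_\theta|+2|G_\theta|$. A vertex $v$ contributes $\min\{w(v),2\}$ to $\int_0^1F$, so $\int_0^1F\le w(V)$.

When $L_\theta\ne\emptyset$, let $\langle\dots,v_2,v_1\rangle$ be a spanning path of $T[L_\theta]$. Put $x_\theta=v_1$ and $H_\theta=V-\{v_j\colon j\ge q\}$. Writing $a_+=\max\{a,0\}$, we claim the following.

\smallskip
$(*)$ \emph{If the internal vertices $y$ of a path $P$ starting at $x_\theta$ satisfy $\sum(w(y)-1+\theta)_+<4\theta$, then $P$ ends in $H_\theta$.}
\smallskip

Otherwise $P$ ends at some $v_j$ with $j\ge q$, and $V(P)\cup\{v_1,\dots,v_j\}$ induces a strong tournament. By pancyclicity it contains a $q$-cycle. The weight of this cycle is less than $q(1-\theta)+4\theta\le q$, a contradiction.

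\medskip\noindent
\emph{Proof of (a):} It suffices to show $F(\theta)\ge N-q+1$ for each $\theta$. This is clear if $L_\theta=\emptyset$ or $|G_\theta|>d$. Otherwise, $T-G_\theta$ has minimum outdegree at least $d-|G_\theta|$. By Lemma~\ref{ball}, paths from $x_\theta$ in $T-G_\theta$ with at most three edges reach at least $N-2|G_\theta|$ vertices. By $(*)$, these vertices lie in $H_\theta-G_\theta$, which has size at most $|M_\theta|+q-1$.

\medskip\noindent
\emph{Proof of (b):} Since $F\ge N-q+1$ and $\int_0^1F\le N+o(N)$, we can choose $\theta'\in(0.4,0.5)$ and $\theta\in(0.8,0.9)$ at both of which $F$ equals $N+o(N)$. If $L_\theta=\emptyset$ along a subsequence, then $(V,\emptyset)$ is a tight pair there. Hence we may assume that $L_\theta$, and thus also $L_{\theta'}$, is nonempty.

At both $\theta$ and $\theta'$, statement $(*)$ applies to every path with at most two edges, because $\max w\le2.1$. Lemma~\ref{ball} gives $|H_\theta|,|H_{\theta'}|\ge3N/4$. Comparing with the values of $F$ yields
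\begin{equation}\label{quarter}
|G_\theta|,\ |G_{\theta'}|\le N/4+o(N).
\end{equation}

Let $G=G_\theta$, and define $B_2$ and $B_3$ from $x_\theta$ in $T-G$. As above, $B_3\subseteq H_\theta-G$, and $|H_\theta-G|\le N-2|G|+o(N)$. With $X=B_2$, the last part of Lemma~\ref{ball} yields $|X|=N-2|G|+o(N)$. Therefore $|H_\theta-G-X|=o(N)$. All successors of vertices in $X$ lie in $B_3\cup G$, so $(X,G)$ is a tight pair.

Suppose that $|G|=\Omega(N)$ along a subsequence. By Lemma~\ref{pair}, some $g\in G$ has only $o(N)$ successors in $X$. By \eqref{quarter}, $x_\theta$ has at least $N/4-o(N)$ successors outside $G_{\theta'}$. These lie in $X$ and have weight less than $1.5$, so one of them, say $y$, is a predecessor of $g$. Since $(0.5+\theta)+(1.1+\theta)<4\theta$, applying $(*)$ to paths $\langle x_\theta,y,g,z\rangle$ shows that all successors of $g$ lie in $H_\theta$. Thus $d\le|G|+o(N)$, contradicting \eqref{quarter}.
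\end{proof}

\begin{lemma}\label{cover3}
Let $w$ be a $3$-cover of $T$.

(a) $w(V)\ge2d$.

(b) If $w(V)\le N+o(N)$ along a sequence, then some subsequence has a tight pair.
\end{lemma}
\begin{proof}
We may assume that $w$ is a $3$-cover of minimum total weight $\tau$. By linear programming duality, there is a nonnegative function $\phi$ on the triangles, with total $\tau/3$, such that the \emph{load} $\sum_{C\ni v}\phi(C)$ of each vertex $v$ is at most $1$. By complementary slackness, vertices of positive weight have load $1$, and triangles in the support of $\phi$ have weight exactly $3$. If all weights are positive, then $\tau=|V|\ge N$, and in (b) we can use $(V,\emptyset)$.

Otherwise, the vertices of weight $0$ induce a transitive tournament; let $x$ be its last vertex. Let $Y$ be the set of successors of $x$, and let $Z=V-Y$. All weights in $Y$ are positive. An edge $yz$ from $Y$ to $Z$ forms a triangle with $x$, so
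\begin{equation}\label{edge}
w(y)+w(z)\ge3 .
\end{equation}
A triangle in the support that meets both $Y$ and $Z$ contains such an edge. Its third vertex therefore has weight $0$ and lies in $Z$. Hence the support has triangles of four types:
\begin{itemize}
\item[(I)] contained in $Y$;
\item[(II)] having exactly one vertex in $Y$, of weight less than $2$;
\item[(III)] having exactly one vertex in $Y$, of weight at least $2$;
\item[(IV)] contained in $Z$.
\end{itemize}
Let $\alpha,\beta,\beta',\zeta$ be the totals of $\phi$ on these types, respectively. For $y\in Y$, let $a(y)$ be the part of its load coming from types I and II. With $s=a(Y)=3\alpha+\beta$, we have
\[
|Y|=s+\beta',\qquad \tau=s+2\beta+3\beta'+3\zeta,\qquad \sum_{y\in Y}a(y)d^+(y,Y)\le s^2/2+s\beta' .
\]
The last bound follows by counting an edge $yy'$ as $a(y)a(y')+a(y)(1-a(y'))$.

If $a(y)>0$, then $w(y)<3$, so by \eqref{edge} all successors of $y$ in $Z$ have positive weight and load $1$. Therefore
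\[
\sum_{y\in Y}a(y)d^+(y,Z)=\sum_{C'}\phi(C')\sum_C\phi(C)\,d^+(C\cap Y,C'\cap Z),
\]
where $C$ ranges over types I and II, and $C'$ over types II, III, and IV. We bound the inner sum according to the type of $C'$.

For type II, only one vertex of $C'\cap Z$ has positive weight, so the inner sum is at most $s$.

For type III, at most one vertex of $C'\cap Z$ has positive weight, and that weight is at most $1$. Its predecessors in $Y$ have weight at least $2$. There is at most one such vertex in a triangle of type I and none in a triangle of type II. The inner sum is thus at most $\alpha\le s/3$.

For type IV, first let $C$ have type I. Two disjoint edges from $C$ to $C'$ would account for all the weight of $C\cup C'$, but all weights in $C$ are positive. Hence the edges from $C$ to $C'$ share a vertex, and there are at most three. If $C$ has type II, then the successors in $C'$ of its vertex in $Y$ have weight exceeding $1$, and there are at most two. The inner sum is at most $3\alpha+2\beta=s+\beta$.

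Altogether, $ds\le s^2/2+s\beta'+\beta s+\beta's/3+\zeta(s+\beta)$. This and $d\le|Y|$ give, respectively,
\[
\tau-2d\ge\frac{\beta'}3+\zeta\,\frac{s-2\beta}s\quad(\text{if }s>0)\qquad\text{and}\qquad \tau-2d\ge\beta'+3\zeta-(s-2\beta).
\]
Use the first bound if $s-2\beta>\zeta$ and the second otherwise. Since $s,\zeta\le\tau$, in both cases $\tau-2d\ge\beta'/3+\zeta^2/\tau$. This proves (a).

In (b), we obtain $\beta',\zeta=o(N)$. Let $X=\{y\in Y\colon w(y)<3\}$ and $G=\{z\in Z\colon w(z)>0\}$. The load on $Y-X$ comes only from type III, so $|Y-X|\le\beta'$ and $|X|\ge d-o(N)$. Also $|G|\le\beta+\beta'+3\zeta$, so $|X|+2|G|\le\tau+3\zeta$. By \eqref{edge}, all successors of vertices in $X$ lie in $Y\cup G$. Hence $(X,G)$ is a tight pair.
\end{proof}

\section{The Nonextremal Case}\label{secnon}

Here we prove Theorem~\ref{nonext}. We choose cycles one at a time, aiming to lose at most about $q/2$ in the minimum outdegree for each $q$-cycle removed. To control all outdegrees at once, we use an exponential potential, as in the method of pessimistic estimators~\cite{Rag}.

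Fix an instance, and let $\lambda=N^{-1/2}$ and $r=2\lambda^{-1}\log N=o(N)$. For $Z\subseteq V$, define
\[
d_Z(v)=d^+(v,V-Z),\qquad \delta_Z=\min_{v\in V}d_Z(v),\qquad \Phi(Z)=-\frac1\lambda\log\sum_{v\in V}e^{-\lambda d_Z(v)} .
\]
Note that $\delta_Z\le d$ and $\delta^+(T-Z)\ge\delta_Z$. Let $\mu_Z$ be the probability distribution on $V$ proportional to $e^{-\lambda d_Z(v)}$, and let $p_Z(u)$ be the $\mu_Z$-measure of the set of predecessors of $u$.

\begin{lemma}\label{pot}
For $Z\subseteq V$, the following hold.

(a) $\delta_Z-r\le\Phi(Z)\le\delta_Z$.

(b) $p_Z(V-Z)\le\delta_Z+r$.

(c) If $C\subseteq V-Z$ and $|C|\le N^{1/4}$, then $\Phi(Z\cup C)\ge\Phi(Z)-(1+N^{-1/4})p_Z(C)$.

(d) If $3\le q\le\delta_Z$, then $T-Z$ has a $q$-cycle $C$ with $p_Z(C)\le q(\delta_Z+r)/(2\delta_Z-q)$.
\end{lemma}
\begin{proof}
Part (a) follows from $|V|\le N^2$. For (b), the entropy $H$ of $\mu_Z$ is at most $2\log N$, and
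\[
p_Z(V-Z)=\sum_v\mu_Z(v)d_Z(v)=\Phi(Z)+H/\lambda .
\]
For (c), use $e^t\le1+t+t^2$ for $0\le t\le1$ to obtain
\[
e^{\lambda(\Phi(Z)-\Phi(Z\cup C))}=\sum_v\mu_Z(v)e^{\lambda d^+(v,C)}\le1+\lambda(1+N^{-1/4})p_Z(C).
\]
For (d), let $\kappa$ be the minimum of $p_Z(C)/q$ over the $q$-cycles of $T-Z$, which exist. If $\kappa>0$, then $p_Z/\kappa$ is a $q$-cover of $T-Z$. Now (b) and Lemmas~\ref{cover}(a) and~\ref{cover3}(a) yield $(\delta_Z+r)/\kappa\ge2\delta_Z-q$.
\end{proof}

Long cycles will be found in the parts of a random partition, as in~\cite{KS}; see~\cite{ABB} for such partitions under an outdegree condition. Let $X_t$ be the set of vertices with outdegree at most $t$ in $T$.

\begin{lemma}\label{split}
Suppose that $\delta_Z=\Omega(N)$, and let $\rho_1,\rho_2,\dots$ be numbers at least $N^{-3/4}$ with sum at most $1$. There are disjoint sets $V_i\subseteq V-Z$ such that for all $i$, all $v\in V$, and all integers $t$ with $0\le t\le N$,
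\[
d^+(v,V_i)\ge(1-o(1))\rho_id_Z(v)\qquad\text{and}\qquad |X_t\cap V_i|\le\rho_i|X_t|+o(\rho_iN).
\]
\end{lemma}
\begin{proof}
Independently for each vertex of $V-Z$, put it into at most one set, choosing $V_i$ with probability $\rho_i$. Take both $o(1)$ factors to be $N^{-1/10}$. Since $|X_t|\le3N$, Chernoff's bound shows that each of the $O(N^3)$ conditions fails with probability $\exp(-\Omega(N^{1/20}))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{nonext}]
Suppose that no instance in the sequence is solvable. After passing to a subsequence, one of the following cases holds.

\medskip
{\bf Case 1:} {\it The lengths that are not long have sum $o(N)$.}
Choose disjoint cycles of these lengths greedily, and let $Z$ be their union. We have $d_Z(v)=(1-o(1))d^+(v)$ for all $v$. Apply Lemma~\ref{split} with $\rho_i=\ell_i/N$ for each long length $\ell_i$. Some $T[V_i]$ has no $\ell_i$-cycle, so its terminal component has a vertex set $S$ with $|S|<\ell_i$. Since no edge goes from $S$ to $V_i-S$,
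\[
(1-o(1))\rho_i\sum_{v\in S}d^+(v)\le\binom{|S|}2 .
\]
All outdegrees are at least $d$, so $|S|\ge(1-o(1))\ell_i$. The inequality also shows that the average of $d^+(v)$ on $S$ is $d+o(N)$. Thus for some $t=d+o(N)$, all but $o(\ell_i)$ vertices of $S$ lie in $X_t$. By the choice of $V_i$, we have $|X_t|\ge N-o(N)$. On the other hand, $|X_t|\le2t+1$, and
\[
d^+(X_t,V-X_t)\le t|X_t|-\binom{|X_t|}2=o(N^2).
\]
Hence $(X_t,\emptyset)$ is a tight pair, a contradiction.

\medskip
{\bf Case 2:} {\it For a constant $\eta>0$, either the medium lengths have sum at least $\eta N$, or they have sum $o(N)$ and the lengths equal to $3$ have sum at least $\eta N$.}
Call the medium lengths \emph{preferred} in the first situation, and call the lengths equal to $3$ preferred in the second.

We claim that there is a constant $\eps\in(0,\eta)$ such that the following holds for large $N$: whenever $|Z|\le\eps N$ and $q$ is preferred, $T-Z$ has a $q$-cycle $C$ with $p_Z(C)\le(1/2-\eps)q$. Otherwise, there is a subsequence along which this fails for some $Z$ and $q$ with $\eps\to0$. There $w=p_Z/(1/2-\eps)$ is a $q$-cover of $T-Z$ with $\max w\le2.1$. By Lemma~\ref{pot}(b), its total weight is at most $N+o(N)$. Apply Lemma~\ref{cover}(b) or Lemma~\ref{cover3}(b) to $T-Z$, with $d-|Z|$ in place of $d$. Since $|Z|=o(N)$, the resulting pair $(X,G)$ is also tight in $T$. In the first situation $|G|=o(N)$, and in the second the medium lengths have sum $o(N)$. We have found an extremal subsequence, and this contradiction proves the claim.

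Now let $Z$ denote the union of the cycles chosen so far, initially empty. While $|Z|\le\eps N$, use the claim to add a cycle for a preferred length on the list that is not yet used. When this stops, Lemma~\ref{pot}(a,c) yields
\begin{equation}\label{gain}
\Phi(Z)\ge\frac{N-|Z|}2+\eps^2N-o(N).
\end{equation}
Choose cycles for all other lengths that are not long by Lemma~\ref{pot}(d). As long as $\delta_Z\ge\eps^2N/2$, choosing a $q$-cycle reduces $\Phi$ by at most $(1/2+o(1))q$. The lengths sum to $N$, so the accumulated error is $o(N)$. Thus \eqref{gain} persists, and it guarantees $\delta_Z\ge\eps^2N/2$ at the next step.

At the end, the long lengths have sum $\sigma=N-|Z|$, and $\delta_Z\ge(\sigma+\eps^2N)/2$. Apply Lemma~\ref{split} with $\rho_i=\ell_i/\sigma$ for each long length $\ell_i$. Each $T[V_i]$ has minimum outdegree at least $\ell_i/2$ and hence has an $\ell_i$-cycle. The instance is solvable, a contradiction.
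\end{proof}

\section{The Extremal Case}\label{secext}

An $n$-vertex tournament is \emph{$c$-balanced} if every vertex has indegree and outdegree at least $(1/2-c)n$. We need the following two results, which were proved more generally for oriented graphs.

\begin{theorem}[Keevash and Sudakov~\cite{KS}]\label{KS}
There are $c_1>0$ and an integer $C_0\ge0$ such that for large $n$, every $c_1$-balanced $n$-vertex tournament contains disjoint cycles of any given lengths, each at least $3$, whose sum is at most $n-C_0$.
\end{theorem}

\begin{theorem}[Li and Molla~\cite{LM}]\label{LM}
There is $c_2>0$ such that the following hold when $n$ is a large multiple of $3$. If a $c_2$-balanced $n$-vertex tournament has no partition into triangles, then it has a partition into nonempty sets $V_1,V_2,V_3$ with $V_i$ dominating $V_{i+1}$ (indices modulo $3$). Every regular $n$-vertex tournament has a partition into triangles.
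\end{theorem}

A vertex \emph{attaches} to a set $K$ not containing it if it has both a predecessor and a successor in $K$. Adding such a vertex to a strong subtournament keeps it strong. The next lemma overlaps with results in~\cite{KS,WYZ}. We include a proof because we must allow all but one of the cycles to be triangles.

\begin{lemma}\label{near}
There is $c\in(0,1/100)$ such that the following holds for large $n$. Let $T$ be a $c$-balanced $n$-vertex tournament, and let $3\le\ell_i\le n^{1/3}$ for $1\le i\le k$. If $\sum\ell_i<n$, or if $\sum\ell_i=n$ and some $\ell_i$ exceeds $3$, then $T$ has disjoint cycles of lengths $\ell_1,\dots,\ell_k$.
\end{lemma}
\begin{proof}
Let $c$ be small, with $2c\le\min\{c_1,c_2\}$; the constants implicit in $O(\cdot)$ below are absolute. If the sum is less than $n$, then append lengths $3$ to the list and increase one length by $1$, $2$, or $3$ to make the sum $n$. By pancyclicity, we may thus assume that the sum is $n$, that some length exceeds $3$, and that all lengths are at most $2n^{1/3}$.

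\medskip
{\bf Case 1:} {\it At most $\sqrt n$ lengths exceed $3$.}
Choose cycles of these lengths greedily, using $o(n)$ vertices. The remaining tournament $T'$ is $2c$-balanced. If it has no partition into triangles, then take $V_1,V_2,V_3$ from Theorem~\ref{LM}. Some vertex of $V_i$ has fewer than $|V_i|/2$ successors in $V_i$, so $|V_i|/2+|V_{i+1}|\ge(1/2-2c)n$. The three left sides sum to at most $3n/2$, so each is $n/2+O(cn)$. Hence $|V_i|=n/3+O(cn)$, and $\delta^+(T[V_i])\ge n/6-O(cn)$.

Discard one of the chosen cycles, with length $\ell\ge4$. Cover its vertices by $\ell$ disjoint triangles, each having two vertices in $T'$. This can be done greedily. Indeed, let $S$ be the set of unused successors in $T'$ of the vertex $v$ to be covered. Some vertex of $S$ has $n/4-O(cn)$ successors outside $S$, and these include an unused predecessor of $v$ in $T'$.

Any $\ell$ vertices of $T'$ meeting all three parts span a cycle. Form a new $\ell$-cycle from one unused vertex of $V_1$, one of $V_2$, $\ell-3$ of $V_3$, and one more from some $V_j$. For one choice of $j$, the numbers of vertices left in $V_1$ and $V_2$ are congruent modulo $3$. The total left is divisible by $3$, so all three numbers are then congruent. Make them equal by greedily removing $O(cn)$ triangles within the parts. Finish with triangles having one vertex in each part.

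\medskip
{\bf Case 2:} {\it More than $\sqrt n$ lengths exceed $3$.}
Some length $\ell\ge4$ occurs at least $b$ times, where $b=\lceil\log^2n\rceil$. We will reserve $b$ triangles to absorb the vertices missed by Theorem~\ref{KS}.

The number of triangles in $T$ is $\binom n3-\sum_v\binom{d^+(v)}2=(1/24+O(c))n^3$. By the same formula, any $s$-vertex tournament has at most $s^3/24$ triangles. Applying this to the two neighborhoods of a vertex $v$ shows that $v$ fails to attach to at most $(1/96+O(c))n^3$ triangles.

Let $t(e)$ be the number of triangles containing an edge $e$. A vertex attaching to a triangle $K$ forms a triangle with exactly one edge of $K$. Hence $\sum_{e\in K}t(e)$ is $3$ more than the number of vertices attaching to $K$, and it is at most $n$. Call $K$ \emph{rich} if this sum exceeds $n/2$. By convexity, $\sum_{e\in K}1/t(e)$ is always at least $9/n$, and it is at least $18/n$ when $K$ is not rich. Since $\sum_K\sum_{e\in K}1/t(e)\le\binom n2$, at most $(1/18-1/24+O(c))n^3$ triangles are not rich. Thus at least $(1/36-O(c))n^3$ are rich, and each vertex attaches to a fraction at least $5/8-O(c)\ge0.6$ of them.

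Choose $b$ rich triangles independently at random. With probability $1-o(1)$, they are disjoint and every vertex attaches to at least $0.55b$ of them. Let $s=b(\ell-3)$. Another random choice gives a set $F$ of $s-C_0$ further vertices such that at least $0.45s$ of them attach to each chosen triangle.

Delete $F$ and the $b$ triangles, and apply Theorem~\ref{KS} to the list with $b$ copies of $\ell$ removed. Add the $C_0$ unused vertices to $F$. Form a bipartite graph between $F$ and $\ell-3$ copies of each triangle, with adjacency given by attachment. Both parts have size $s$, and their minimum degrees sum to at least $s$. By Hall's Theorem there is a perfect matching. It extends each of the $b$ triangles to a strong subtournament with $\ell$ vertices.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ext}]
Let $(X,G)$ be the given tight pair, take $c$ from Lemma~\ref{near}, and let $\gamma=c/2$. By Lemma~\ref{pair}, deleting $o(N)$ vertices from $X$ leaves a set $A_0$, of size $m$, in which every vertex has $m/2+o(N)$ predecessors. For $v\in V$, let $p(v)=d^+(A_0,v)/m$. Partition $V$ into
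\[
U=\{v\colon p(v)<\tfrac12-\gamma\},\quad A=\{v\colon |p(v)-\tfrac12|\le\gamma\},\quad D=\{v\colon p(v)>\tfrac12+\gamma\}.
\]
By Lemma~\ref{pair} and the definition of a tight pair, the sums $\sum_{v\in G}(1-p(v))$ and $\sum_{v\notin A_0\cup G}p(v)$ are $o(N)$. Hence $A$ consists of $A_0$ and $o(N)$ other vertices, and $D$ differs from $G$ in $o(N)$ vertices. In particular,
\begin{equation}\label{sizes}
m+2|D|=N+o(N),\qquad m\ge N/2-o(N),\qquad |D|\le N/4+o(N).
\end{equation}
Also, for some $\xi=o(1)$, all but $o(N)$ vertices of $D$ satisfy $p(v)\ge1-\xi$, and all but $o(N)$ vertices of $U$ satisfy $p(v)\le\xi$.

The set $A$ may have fewer than $N$ vertices. We make up the shortage using two vertices for each member of $D$ and one for each edge of a matching from $A$ to $U$.

\medskip
{\bf Step 1:} {\it A matching from $A$ to $U$.}
Let $h=N-|A|-2|D|$, so $|h|=o(N)$. Let $\nu$ be the maximum size of a matching from $A$ to $U$. If $\nu\ge h+1$, then fix such a matching $M$ of size $\max\{0,h+1\}$.

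Suppose instead that $\nu\le h$. By the K\"onig--Egerv\'ary Theorem, there are sets $A'\subseteq A$ and $U'\subseteq U$, with $|A'|+|U'|=\nu=o(N)$, that cover all edges from $A$ to $U$. Let $A^*=A-A'$. Every vertex of $A'$ has a successor in $A^*$, and every vertex of $U'$ has fewer than $|A^*|/2$ predecessors in $A^*$. By \eqref{cut},
\[
N\le|A^*|+\frac{2\,d^+(A^*,A'\cup D\cup U')}{|A^*|}\le|A^*|+2|A'|+2|D|+|U'|=|A|+2|D|+\nu\le N .
\]
Equality holds throughout. This forces $A'=U'=\emptyset$ and $h=0$. It also forces $A$ to dominate $D$ and all vertices of $A$ to have outdegree $d$. Thus $U$ dominates $A$, and $T[A]$ is regular. Call this the \emph{rigid case}, and in this case let $M=\emptyset$.

For each $yu\in M$ with $p(u)\ge1/4$, replace $y$ with a predecessor of $u$ in $A_0$, keeping the edges disjoint. This is possible because $|M|=o(N)$. Now every $yu\in M$ satisfies $p(y)-p(u)\ge\gamma/2$.

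\medskip
{\bf Step 2:} {\it A matching from $D$ to $U$.}
By \eqref{sizes}, each $g\in D$ satisfies
\[
d^+(g,U)\ge d-(1-p(g))m-d^+(g,D)-o(N)\ge(p(g)-\tfrac12)m+d^+(D,g)-o(N).
\]
We greedily match all of $D$ into $U$, avoiding the vertices of $M$. First treat the $o(N)$ vertices with $p(g)<1-\xi$, each of which has at least $\gamma m-o(N)$ successors in $U$. Treat the others in increasing order of $d^+(D,g)$. The $i$th of these has $d^+(D,g)\ge(i-1)/2$, so it has at least $(m+i)/2-o(N)$ successors in $U$. Only $i+o(N)$ are unavailable, and $i\le m/2+o(N)$, so the process succeeds.

Call the edges of the two matchings \emph{ears}, and let $W$ consist of $A$ and the vertices of the ears. We have $|W|=N$ in the rigid case and $|W|\ge N+1$ otherwise. A vertex $x\in A_0$ \emph{closes} an ear if it forms a triangle with it. An ear $ab$ is closed by at least $(p(a)-p(b))m$ vertices, and this is at least $\gamma m/2$. Call $ab$ \emph{good} if $p(a)-p(b)\ge1-2\xi$. All but $o(N)$ ears are good, and no edge of $M$ is good.

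In the rigid case with $D\ne\emptyset$, we set one ear aside until Step 6. Below, a vertex is \emph{unused} if it lies in no ear and has not yet been chosen.

\medskip
{\bf Step 3:} {\it Eliminating the long lengths.}
For each long length $\ell_i$ in turn, choose a set $K_i$ of $\lceil\log^2N\rceil$ unused vertices of $A_0$ such that every vertex of $A$ has at least $2|K_i|/5$ predecessors and at least $2|K_i|/5$ successors in $K_i$. A random choice works by Chernoff's bound, since these sets have only $o(N)$ vertices in total. The initial and terminal components of $T[K_i]$ each contain more than half of $K_i$, so $T[K_i]$ is strong.

Replace $\ell_i$ on the list with lengths summing to $\ell_i-|K_i|$, one in $\{4,5,6\}$ and the others equal to $3$. It suffices to find disjoint cycles for the new list that all meet $A$ and avoid the sets $K_i$. Indeed, $K_i$ together with the cycles replacing $\ell_i$ then induces a strong tournament of order $\ell_i$.

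All lengths are now less than $N^{1/4}$, and their sum is $N-o(N)$. Since the sequence is extremal, either $|D|=o(N)$ or the list has $N/3-o(N)$ entries equal to $3$.

\medskip
{\bf Step 4:} {\it Placing $o(N)$ ears.}
In this step we place all the ears if $|D|=o(N)$, and otherwise we place those that are not good. While some of these remain, remove a length $\ell$ from the list. Select $j$ of the remaining ears, where $j=\FL{(\ell-1)/2}\ge\ell/4$ if at least $N^{1/4}$ remain, and $j=1$ otherwise.

Each selected ear is closed by at least $\gamma m/3$ unused vertices, so some unused vertex $x$ closes at least $\gamma j/3$ of them. Take $x$ and the selected ears that it closes. Add further unused vertices closing one of these ears until there are $\ell$ vertices. The resulting subtournament is strong and yields an $\ell$-cycle meeting $A$.

These cycles have total length at most $(12/\gamma)o(N)+N^{1/2}=o(N)$. Hence we never run out of lengths, and the bound $\gamma m/3$ remains valid.

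\medskip
{\bf Step 5:} {\it Placing the good ears.}
Let $s$ be the number of ears still to be placed. They are all good, and $s\le|D|$. If $s>0$, then the list still has $N/3-o(N)>s$ entries equal to $3$. By \eqref{sizes}, $m-s\ge N/4-o(N)$. A random choice gives an $s$-set $R\subseteq A_0$ such that every vertex of $A$ has at least $(1/2-\gamma)(m-s)-o(N)$ predecessors and at least that many successors in $A_0-R$.

Close these ears into triangles one by one, using an unused vertex of $R$ whenever possible. Each of them is closed by all but $2\xi m$ vertices of $A_0$. Thus we can use $R$ until only $o(N)$ ears and $o(N)$ unused vertices of $R$ are left, and the last ears can be closed in $A_0-R$. Remove $s$ lengths equal to $3$ from the list.

Let $A^\circ$ be the set of unused vertices of $A$, and let $n=|A^\circ|$. This set differs from $A_0-R$ in $o(N)$ vertices. Therefore $n\ge N/5$, and $T[A^\circ]$ is $c$-balanced. All lengths remaining on the list are at most $n^{1/3}$.

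\medskip
{\bf Step 6:} {\it The remaining cycles.}
Outside the rigid case, $|W|\ge N+1$ and all of $W-A$ has been placed in cycles. Hence the remaining lengths have sum less than $n$, and Lemma~\ref{near} supplies the cycles.

In the rigid case with $D\ne\emptyset$, one ear $ab$ is left, and the remaining lengths have sum $n+2$. Remove one length $\ell$. The others have sum less than $n$, so Lemma~\ref{near} supplies cycles for them, leaving $\ell-2$ vertices of $A^\circ$. Each of these forms a triangle with $ab$, since $A$ dominates $D$ and $U$ dominates $A$. Together with $a$ and $b$, they span an $\ell$-cycle.

In the rigid case with $D=\emptyset$, there are no ears, and the lengths have sum $n$. If one of them exceeds $3$, then Lemma~\ref{near} applies. Otherwise no length was replaced in Step 3, so $A^\circ=A$. Now $T[A^\circ]$ is regular, and Theorem~\ref{LM} partitions it into triangles.
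\end{proof}

\bigskip
The argument gives no useful value of $d_0$, since Theorem~\ref{KS} relies on the Regularity Lemma. It remains open whether $f(q,k)=\FL{qk/2}$ for the finitely many pairs not covered by Corollary~\ref{cor}. For $q=3$ and odd $k$, this equality would imply the Cuckler--Yuster Conjecture for every order, which as far as we know has been proved only for large orders. The Paley tournament on seven vertices shows that a proof for all pairs cannot extend unchanged to cycles of unequal lengths.

\begin{thebibliography}{99}
\bibitem{AS} S. Albrechtsen and R. Steiner, Proof of Lichiardopol's conjecture on disjoint directed cycles of distinct lengths, arXiv:2608.20012 (2026).
\bibitem{ABB} N. Alon, J. Bang-Jensen, and S. Bessy, Out-colourings of digraphs, arXiv:1706.06441 (2017).
\bibitem{BBT} J. Bang-Jensen, S. Bessy, and S. Thomass\'e, Disjoint 3-cycles in tournaments: a proof of the Bermond--Thomassen conjecture for tournaments, \emph{J. Graph Theory} 75 (2014), 284--302.
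\bibitem{BWW} J. Bang-Jensen, G. Wang, and Y. Wang, An asymptotic bound for the Bermond--Thomassen Conjecture, arXiv:2610.11517 (2026).
\bibitem{BHLLL} J. Bensmail, A. Harutyunyan, N. K. Le, B. Li, and N. Lichiardopol, Disjoint cycles of different lengths in graphs and digraphs, \emph{Electron. J. Combin.} 24(4) (2017), \#P4.37.
\bibitem{BT} J.-C. Bermond and C. Thomassen, Cycles in digraphs---a survey, \emph{J. Graph Theory} 5 (1981), 1--43.
\bibitem{KS} P. Keevash and B. Sudakov, Triangle packings and 1-factors in oriented graphs, \emph{J. Combin. Theory Ser. B} 99 (2009), 709--727.
\bibitem{LM} L. Li and T. Molla, Cyclic triangle factors in regular tournaments, \emph{Electron. J. Combin.} 26(4) (2019); arXiv:1806.06903.
\bibitem{Lich} N. Lichiardopol, Vertex-disjoint directed cycles of prescribed length in tournaments with given minimum out-degree and in-degree, \emph{Discrete Math.} 310 (2010), 2567--2570.
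\bibitem{MWY} F. Ma, D. B. West, and J. Yan, Lichiardopol's conjecture on disjoint cycles in tournaments, \emph{Electron. J. Combin.} 27(2) (2020), \#P2.52.
\bibitem{Moon} J. W. Moon, On subtournaments of a tournament, \emph{Canad. Math. Bull.} 9 (1966), 297--301.
\bibitem{Rag} P. Raghavan, Probabilistic construction of deterministic algorithms: approximating packing integer programs, \emph{J. Comput. System Sci.} 37 (1988), 130--143.
\bibitem{Reid} K. B. Reid, Two complementary circuits in two-connected tournaments, \emph{Ann. Discrete Math.} 27 (1985), 321--334.
\bibitem{WYZ} Z. Wang, J. Yan, and J. Zhang, Cycle-factors in oriented graphs, arXiv:2402.05077 (2024).
\bibitem{Zhu} S. Zhu, Master's thesis, as cited in~\cite{MWY}.
\end{thebibliography}

\end{document}
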